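\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\II}{{\mathcal I}_{\Q}}
\newcommand{\cinfty}{{\mathcal C}^\infty}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A short proof of the Nash-Tognoli theorem over $\Q$]{A short proof of the Nash-Tognoli theorem over the rationals and of its version for isolated singularities}
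\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Savi proved that a compact $d$-dimensional smooth submanifold $M$ of $\R^{2d+1}$ can be approximated by projectively $\Q$-closed $\Q$-nonsingular $\Q$-algebraic sets. We give a short proof. Take a cobordism between $M$ and a union $P$ of products of Milnor's generators. The normal bundle of the graph of its Gauss map extends to an explicit algebraic vector bundle on the product of a sphere and a Grassmannian. This makes $M\sqcup P$ the transverse zero set of one section of an algebraic bundle, and one application of the Weierstrass theorem gives rational equations.

We also give a short proof of their theorem on real algebraic sets with isolated singularities, with smaller embedding dimensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction and main results}

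\subsection{Introduction}
Seifert \cite{Se} made submanifolds algebraic by replacing their smooth equations with nearby polynomials. His method needs as many global equations as the codimension, and hence a trivial normal bundle. Nash \cite{Na} removed this restriction, at the price of extra components in the resulting algebraic set. Wallace \cite{Wa} eliminated these components for manifolds that bound. Tognoli \cite{To} eliminated them in general, using the fact that every unoriented cobordism class has an algebraic representative \cite{Th,Mi}. Accounts of the Nash-Tognoli theorem can be found in \cite{Iv}, \cite[Sect.II.8]{AK92} and \cite[Ch.14]{BCR}. Taking the theorem as an input, Banecki \cite{Ba} has recently removed the restriction on the ambient dimension.

One may then ask which coefficients are needed. Up to homeomorphism, real algebraic numbers suffice for all real algebraic sets \cite{PR}. A statement over $\Q$ for compact manifolds appears in \cite{BaTo}, but its proof has gaps, which are described in \cite[Sect.1.3]{GS}. Ghiloni and Savi \cite{GS} established a Nash-Tognoli theorem over $\Q$ by carrying the classical proof over to the subfield-algebraic geometry of Fernando and Ghiloni \cite{FG}. They also treated isolated singularities, following Akbulut and King \cite{AK81}. Savi \cite{Sa} used the same methods to obtain a relative version.

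The purpose of this article is to prove the two main results of \cite{GS} more simply. We show that Seifert's method applies directly once the ambient space is suitably chosen and equations are allowed to take values in a vector bundle. No result of \cite{GS}, \cite{FG} or \cite{Sa} is used, nor is the classical Nash-Tognoli theorem.

\subsection{Main results}
We keep the terminology of \cite{GS}. Manifolds are smooth and have no boundary unless one is mentioned. Spaces of smooth maps carry the weak $\cinfty$ topology, and spaces of continuous maps carry the compact-open topology. A Nash map is a smooth semialgebraic map.

For $X\subset\R^n$, let $\II(X)$ be the ideal of rational polynomials vanishing on $X$. The set $X$ is \emph{$\Q$-algebraic} if it is the zero set of $\II(X)$. Summing the squares of generators, we see that it is then the zero set of one non-negative rational polynomial. We write $\Reg(X)$ and $\Sing(X)$ for the usual nonsingular and singular loci of a real algebraic set \cite[Sect.3.3]{BCR}.

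\begin{defn}
Let $X\subset\R^n$ be a $\Q$-algebraic set of dimension $d$. A point $a\in X$ is \emph{$\Q$-nonsingular} if, near $a$, the set $X$ is the zero set of $n-d$ elements of $\II(X)$ whose gradients at $a$ are independent. The set $X$ is
\begin{itemize}
\item \emph{$\Q$-nonsingular} if all its points are $\Q$-nonsingular;
\item \emph{$\Q$-determined} if all points of $\Reg(X)$ are $\Q$-nonsingular;
\item \emph{projectively $\Q$-closed} if its image under $x\mapsto[1,x]$ is the zero set in $\PP^n(\R)$ of a family of rational forms.
\end{itemize}
\end{defn}

The first result is the Nash-Tognoli theorem over the rationals \cite[Thm.1.7]{GS}.

\begin{thm}\label{thm:A}
Let $M$ be a compact manifold of dimension $d$, let $m\geq2d+1$ and let $\psi:M\to\R^m$ be a smooth embedding. Every neighborhood of $\psi$ in $\cinfty(M,\R^m)$ contains a smooth embedding whose image is a projectively $\Q$-closed $\Q$-nonsingular $\Q$-algebraic set.
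\end{thm}

The second contains \cite[Thms.1.12 \& 1.10]{GS}, where the ambient dimensions are $2d+5$ and $n+2d+4$ respectively.

\begin{thm}\label{thm:B}
Let $X\subset\R^n$ be an algebraic set of dimension $d$ with $\Sing(X)$ finite.
\begin{itemize}
\item[$(\mathrm{i})$] There are a $\Q$-determined $\Q$-algebraic set $X'\subset\R^{2d+3}$ and a semialgebraic homeomorphism $\phi:X\to X'$ that restricts to a Nash diffeomorphism from $\Reg(X)$ onto $\Reg(X')$.
\item[$(\mathrm{ii})$] If $m\geq n+2d+3$, such a pair $(X',\phi)$ can also be found with $X'\subset\R^m$, with $\phi$ arbitrarily close to $x\mapsto(x,0)$ in $\mathcal{C}^0(X,\R^m)$, and with $\phi|_{\Reg(X)}$ arbitrarily close to $x\mapsto(x,0)$ in $\cinfty(\Reg(X),\R^m)$.
\end{itemize}
\end{thm}

\subsection{Strategy of the proofs and structure of the article}
Like Tognoli, we start from a cobordism $W$ between $M$ and an explicit algebraic manifold $P$. The proof in \cite{GS} continues with two approximations. The first turns the double of $W$ into a union of components of an algebraic set. It concerns a map with values in the universal bundle over a Grassmannian, and it requires an auxiliary algebraic set on which the nearest point retraction onto that target becomes regular. The second cuts out $M\sqcup P$. It must be controlled at infinity, both to avoid the other components and to make the result projectively $\Q$-closed.

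We replace this construction with two observations from differential topology.
\begin{itemize}
\item[$(\mathrm{I})$] Embed $W$ in a sphere $S$, and let $\nu:W\to\G$ be its normal Gauss map. The normal bundle of the graph of $\nu$ in $S\times\G$ is the restriction of $\xi:=\gamma\oplus T\G$, where $\gamma$ is the tautological bundle. The bundle $\xi$ is defined by rational polynomials on the whole of $S\times\G$.
\item[$(\mathrm{II})$] If the normal bundle of a compact submanifold extends to a bundle $\xi$ on the ambient manifold, then its boundary is the entire zero set of a transverse section of $\xi\oplus\R$.
\end{itemize}
It remains to approximate one section, on a compact set, by a rational polynomial section that still vanishes on $P$. This is a linear problem, and no extra components arise. Projective closedness is automatic, because $S\times\G$ lies in a sphere. We then discard $P$ and project generically, as in the classical proof. Both of these steps follow in a few lines from the complexification.

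Several ingredients are borrowed. Approximating relative to $P$ and then discarding $P$ is Tognoli's idea, carried out over $\Q$ in \cite[Prop.2.14 \& Lem.3.3]{GS}. Treating the Gauss map as a matrix-valued function goes back to Nash. The use of a bounding submanifold as in $(\mathrm{II})$ is familiar when the normal bundle is trivial, see \cite{AKk}. For the approximation of sections of algebraic bundles, see \cite{BeTo} and \cite[Ch.12]{BCR}. What we add is the combination of $(\mathrm{I})$ and $(\mathrm{II})$.

For Theorem \ref{thm:B} we keep the plan of \cite{AK81,GS}: resolve, approximate and blow down. The implicit function theorem replaces the approximation theory of \cite{BFR} and its extension in \cite[App.B]{GS}. One blowing down formula covers the compact and noncompact cases. Finally, we deduce $(\mathrm{ii})$ from $(\mathrm{i})$ by taking a graph, so the singular points need not be moved to rational points beforehand.

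Section \ref{sec:2} contains the algebraic preliminaries. Theorem \ref{thm:A} is proved in Section \ref{sec:3}, and Theorem \ref{thm:B} in Section \ref{sec:4}.

\section{Preliminaries on $\Q$-algebraic geometry}\label{sec:2}

\subsection{$\Q$-manifolds}
For short, we call a $\Q$-nonsingular $\Q$-algebraic set a \emph{$\Q$-manifold}, and we allow it to be empty. By the implicit function theorem, a $\Q$-manifold is the same thing as a $\Q$-algebraic smooth submanifold $X\subset\R^n$ whose normal spaces are spanned by the gradients of the elements of $\II(X)$. Here the smooth and algebraic dimensions agree by \cite[Sect.2.8]{BCR}. This gives the following criterion.

\begin{remark}\label{rem:crit}
Let $V$ be a $\Q$-manifold and let $p$ be a rational polynomial map. Suppose that $X:=V\cap p^{-1}(0)$ is a submanifold of dimension $d$, and that $T_aV\cap\ker d_ap$ has dimension at most $d$ for all $a\in X$. Then $X$ is a $\Q$-manifold.
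\end{remark}

Products of $\Q$-manifolds are $\Q$-manifolds. So is the union of two disjoint $\Q$-manifolds of the same dimension in $\R^n$: multiply the equations of each by an equation of the other.

We call a $\Q$-manifold \emph{spherical} if it lies in a sphere $\{|x|^2=r\}$ with $r\in\N$. It is then projectively $\Q$-closed, since the form $|x|^2-rx_0^2$ has no real zeros at infinity. Products of spherical $\Q$-manifolds are spherical. In particular, we can increase the ambient dimension and $r$ by appending constant coordinates equal to $0$ or $1$.

\subsection{Complexification and generic projection}
Recall that a complex projective algebraic set is the zero set of rational forms if and only if it is stable under $\Aut(\C)$, and that its ideal is then generated by rational forms. We say that such a set is \emph{defined over $\Q$}. For $X\subset\R^n$, let $Z(X)\subset\PP^n(\C)$ be the smallest such set containing $X$. Thus $Z(X)\cap\R^n=X$ if $X$ is $\Q$-algebraic, and $Z(X)\cap\PP^n(\R)=X$ if $X$ is projectively $\Q$-closed.

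\begin{lem}\label{lem:complex}
Let $X\subset\R^n$ be a $\Q$-manifold of dimension $d$.
\begin{itemize}
\item[$(\mathrm{i})$] $Z(X)$ has pure dimension $d$. It is smooth at each $a\in X$, with tangent space $T_aX\otimes\C$.
\item[$(\mathrm{ii})$] If $P\subset X$ is $\Q$-algebraic and open in the Euclidean topology of $X$, then $X\setminus P$ is a $\Q$-manifold.
\end{itemize}
\end{lem}
\begin{proof}
Let $a\in X$, and choose $n-d$ elements of $\II(X)$ with independent gradients at $a$. Near $a$, their complex zeros form a complex $d$-manifold $N\supset Z(X)$ whose real part is $X$. By the identity principle, a polynomial vanishing on $X$ near $a$ vanishes on $N$ near $a$. Hence $Z(X)=N$ near $a$, which gives the second assertion of $(\mathrm{i})$.

Group the irreducible components of $Z(X)$ into $\Aut(\C)$-orbits, and let $Z_1,\ldots,Z_t$ be the unions of the orbits. Each $Z_i$ is defined over $\Q$ and has pure dimension. It meets $X$, by minimality of $Z(X)$. Since a point of $X$ lies on only one component, which has dimension $d$, assertion $(\mathrm{i})$ follows. Moreover, the $\Q$-algebraic sets $X_i:=Z_i\cap\R^n$ partition $X$.

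Let $q$ be a rational polynomial with zero set $P$. If $a\in P\cap X_i$, then $q$ vanishes on $Z_i$ near $a$. So it vanishes on the component through $a$ and on the conjugates of that component, and $X_i\subset P$. Therefore $X\setminus P$ is a union of some of the $X_i$. Being $\Q$-algebraic and open in $X$, it is a $\Q$-manifold.
\end{proof}

The next lemma is the classical projection from a point outside the secant variety.

\begin{lem}\label{lem:proj}
Let $X\subset\R^n$ be a projectively $\Q$-closed $\Q$-manifold of dimension $d$, with $n\geq2d+2$. There are arbitrarily small $c=(c_0,\ldots,c_{n-1})\in\Q^n$ such that
\[
\pi(x):=\frac{(x_1-c_1x_n,\ldots,x_{n-1}-c_{n-1}x_n)}{1-c_0x_n}
\]
embeds $X$ onto a projectively $\Q$-closed $\Q$-manifold in $\R^{n-1}$, and maps the $\Q$-algebraic subsets of $X$ onto $\Q$-algebraic sets.
\end{lem}
\begin{proof}
Let $Z:=Z(X)$, and let $\Sigma$ be the Zariski closure of the union of $Z$ and its secant lines. Then $\dim\Sigma\leq2d+1<n$, and $\Sigma$ contains the tangent lines at smooth points of $Z$. Choose a small $c\in\Q^n$ with $[c,1]\notin\Sigma$. As $X$ is compact, we may assume that $1-c_0x_n>0$ on $X$. The map $\pi$ is the projection from $[c,1]$. It restricts to a finite bijective morphism from $Z$ onto an algebraic set $Z'\subset\PP^{n-1}(\C)$ defined over $\Q$, with injective differential at each $a\in X$. In particular, $\pi|_X$ is an embedding.

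The unique preimage in $Z$ of a real point of $Z'$ is fixed by conjugation, so it lies in $X$. Thus $\pi(X)=Z'\cap\PP^{n-1}(\R)$ is projectively $\Q$-closed. In the same way, $\pi(D)=\pi(Z(D))\cap\PP^{n-1}(\R)$ is $\Q$-algebraic for every $\Q$-algebraic $D\subset X$.

For $a\in X$, the inclusion $\mathcal{O}_{Z',\pi(a)}\to\mathcal{O}_{Z,a}$ is finite, because $a$ is the only point of its fiber. It is surjective on residue fields and on cotangent spaces, and hence surjective by Nakayama's lemma \cite[Lem.II.7.4]{Ha}. So $Z'$ is smooth of dimension $d$ at $\pi(a)$. Since its ideal is generated by rational forms, $\pi(X)$ is a $\Q$-manifold.
\end{proof}

\subsection{Grassmannians and unoriented bordism}\label{subsec:grass}
We identify a subspace of $\R^n$ with the orthogonal projection onto it. The Grassmannian is then
\[
\G_{n,k}:=\{E\in\R^{n\times n}:E=E^T=E^2,\ \operatorname{tr}E=k\}.
\]
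The linearized equations at $E$ include
\begin{equation}\label{eq:tangent}
H=H^T=EH+HE.
\end{equation}
The map $H\mapsto EH$, with inverse $C\mapsto C+C^T$, identifies the solutions of \eqref{eq:tangent} with the matrices of the form $EA(I-E)$. These form a space of dimension $k(n-k)=\dim\G_{n,k}$. By Remark \ref{rem:crit}, $\G_{n,k}$ is a $\Q$-manifold. It is spherical, since $|E|^2=\operatorname{tr}(EE^T)=k$.

\begin{defn}
A \emph{$\Q$-bundle} on a $\Q$-manifold $V$ is a vector bundle whose fiber at $x$ is the image of $\Pi(x)$, where $\Pi$ is a square matrix of rational polynomials with $\Pi^2=\Pi$ on $V$.
\end{defn}

Trivial bundles are $\Q$-bundles, and so are direct sums and rational polynomial pullbacks of $\Q$-bundles. The tautological bundle $\gamma$ on $\G_{n,k}$ is the $\Q$-bundle given by $v\mapsto Ev$. We have just seen that $T\G_{n,k}$ is isomorphic to the $\Q$-bundle given by $A\mapsto EA(I-E)$.

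For $1\leq a\leq b$, Milnor's hypersurface $H_{a,b}\subset\PP^a(\R)\times\PP^b(\R)$ is defined by $\sum_{i=0}^ax_iy_i=0$. Write this bilinear form as $x^TJy$. Setting $E=xx^T$ and $E'=yy^T$ for unit vectors $x,y$, we have $EJE'=(x^TJy)\,xy^T$. Hence
\[
H_{a,b}=\{(E,E')\in\G_{a+1,1}\times\G_{b+1,1}:EJE'=0\}.
\]
At a point of $H_{a,b}$, moving $y$ in the tangent direction $J^Tx$ gives $EJE'$ the nonzero derivative $xy^T$. By Remark \ref{rem:crit}, $H_{a,b}$ is a spherical $\Q$-manifold.

We use two classical results of topology.
\begin{itemize}
\item The unoriented cobordism ring $\mathfrak{N}_*$ is generated by the real projective spaces and the hypersurfaces $H_{a,b}$ \cite{Th,Mi}.
\item Let $B$ be a compact manifold, and let $B_i\to B$ be maps from compact manifolds whose fundamental classes give a basis of $H_*(B,\Z/2)$. Then these maps generate the unoriented bordism $\mathfrak{N}_*(B)$ as an $\mathfrak{N}_*$-module \cite[Thm.17.1]{CF}.
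\end{itemize}

\emph{From now on, $B$ denotes a product $(\G_{k,1})^\ell$ with $\ell\geq0$.} Theorem \ref{thm:A} needs only the case $\ell=0$. There $B$ is a point, so all maps to $B$ and the second result can be ignored.

\begin{lem}\label{lem:bordism}
Let $M$ be a compact $d$-manifold and let $f:M\to B$ be smooth. There are a spherical $\Q$-manifold $P$ of dimension $d$ (possibly empty), a compact manifold $W$ with boundary $M\sqcup P$, and a smooth extension $F:W\to B$ of $f$ such that $F|_P$ is a rational polynomial map.
\end{lem}
\begin{proof}
By the K\"unneth formula, the products of coordinate subspaces $\G_{k_1,1}\times\cdots\times\G_{k_\ell,1}\subset B$ with $1\leq k_j\leq k$ give a basis of $H_*(B,\Z/2)$. So $f$ is bordant to a finite disjoint union of projections $B_i\times Y_i\to B_i\subset B$, where $B_i$ is such a product and $Y_i$ is a product of generators of $\mathfrak{N}_*$. Each $B_i\times Y_i$ is a spherical $\Q$-manifold. Append constant coordinates $0$ and $1$ so that these sets become disjoint subsets of one sphere, and let $P$ be their union. The map $P\to B$ is a coordinate projection.
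\end{proof}

\section{$\Q$-algebraic approximation of zero sets}\label{sec:3}

\subsection{Boundaries as zero sets}
We call a section of a vector bundle \emph{transverse} if it is transverse to the zero section. The trivial line bundle is denoted by $\R$.

\begin{lem}\label{lem:boundary}
Let $\xi$ be a vector bundle on a manifold $V$. Let $W\subset V$ be a compact submanifold with boundary whose normal bundle is isomorphic to $\xi|_W$. Then $\partial W$ is the zero set of a transverse smooth section of $\xi\oplus\R$.
\end{lem}
\begin{proof}
Enlarge $W$ by an open outer collar to a submanifold $W^+\subset V$ without boundary. Its normal bundle is isomorphic to $\xi|_{W^+}$. Let $\rho:U\to W^+$ be an open tubular neighborhood. Since $\xi|_U$ is isomorphic to the pullback of the normal bundle under $\rho$, it has a tautological section $\alpha$, which is transverse and has zero set $W^+$.

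Choose a smooth $\tau:W^+\to\R$ with regular value $0$ such that $\{\tau\leq0\}=W$ and $\{\tau=0\}=\partial W$. Choose a smooth $\chi:V\to[0,1]$ with compact support in $U$ and equal to $1$ near $W$. Set
\[
\sigma:=\big(\chi\alpha,\ \chi\cdot(\tau\circ\rho)+1-\chi\big).
\]
Suppose that $\sigma(x)=0$. The second component gives $\chi(x)>0$ and $\tau(\rho(x))\leq0$. The first then gives $x\in W^+$, so $x\in W$. Near $W$ we have $\sigma=(\alpha,\tau\circ\rho)$, which vanishes exactly on $\partial W$ and is transverse there.
\end{proof}

\begin{lem}\label{lem:approx}
Let $\sigma$ be a transverse smooth section of a $\Q$-bundle on a compact $\Q$-manifold $V$. Suppose that its zero set is a disjoint union $M\sqcup P$ of compact $d$-manifolds, where $P$ is a $\Q$-manifold. Then the inclusion $M\hookrightarrow V$ can be approximated by embeddings of $M$ onto $\Q$-manifolds contained in $V$.
\end{lem}
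\begin{proof}
Let the matrix $\Pi$ define the bundle, and let $q_1,\ldots,q_t$ generate $\II(P)$. We can write $\sigma=\sum_iq_iu_i$ with smooth vector-valued maps $u_i$ on $V$. Indeed, near a point of $P$, some of the $q_i$ are part of a coordinate system on $V$ and define $P$, so Hadamard's lemma applies. Near any other point, some $q_i$ is invertible. A partition of unity glues the local expressions.

By the Weierstrass theorem with derivatives and the density of $\Q$ in $\R$, there are rational polynomial maps $p_i$ arbitrarily $\cinfty$ close to the $u_i$ on $V$. Then
\[
\textstyle\sigma':=\Pi\sum_iq_ip_i
\]
is a rational polynomial section that vanishes on $P$ and is close to $\Pi\sigma=\sigma$.

Fix a tubular neighborhood of $M\sqcup P$ in $V$. By compactness and the implicit function theorem, $\sigma'$ is transverse, and its zero set is the image of a $\cinfty$ small section of this tubular neighborhood. Over $P$ that section is zero, because $\sigma'|_P=0$. Thus the zero set of $\sigma'$ is $M'\sqcup P$, where $M'$ is the image of an embedding close to $M\hookrightarrow V$. By Remark \ref{rem:crit}, $M'\sqcup P$ is a $\Q$-manifold. By Lemma \ref{lem:complex}$(\mathrm{ii})$, so is $M'$.
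\end{proof}

\subsection{The graph of the Gauss map and proof of Theorem \ref{thm:A}}

\begin{thm}\label{thm:model}
Let $M\subset\R^m$ be a compact submanifold of dimension $d$ and let $f:M\to B$ be smooth. For some $N>m$, there are smooth embeddings $h:M\to\R^N\times B$ onto spherical $\Q$-manifolds such that the first $m$ components of $h$ are arbitrarily close to the inclusion $M\hookrightarrow\R^m$, and the $B$-component of $h$ is arbitrarily close to $f$.
\end{thm}
\begin{proof}
Take $P\subset\R^a$, $W$ and $F$ from Lemma \ref{lem:bordism}, with $|p|^2=r$ on $P$. Appending constant coordinates, we may assume that $a\geq2d+2$ and that $|x|^2<r$ on $M$.

\textsc{Step I.} \emph{We embed $W$ in a sphere.} Let $n:=m+a+2$ and $S:=\{x\in\R^n:|x|^2=r\}$. The maps
\[
M\ni x\mapsto\big(x,\sqrt{r-|x|^2},0\big),\qquad P\ni p\mapsto(0,0,p),
\]
with values in $\R^m\times\R\times\R^a=\R^{n-1}$, embed $\partial W$ in the equator $S\cap\{x_n=0\}$. Extend this embedding along the meridians to a collar of $\partial W$. The upper hemisphere is a disc of dimension $n-1\geq2\dim W+1$. So the relative Whitney embedding theorem (see \cite[Ch.1 \& 2]{Hir}) gives an embedding of $W$ in it that agrees with the previous one near $\partial W$. We identify $W$ with its image. Then $T_xW=T_xP\oplus\R e_n$ for $x\in P$.

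\textsc{Step II.} \emph{We pass to the graph.} Let $\G:=\G_{n,n-d-2}$, and let $\nu:W\to\G$ send $x$ to the normal space of $W$ in $S$ at $x$. Define
\[
V:=S\times\G\times B,\qquad \widehat W:=\{(x,\nu(x),F(x)):x\in W\}\subset V.
\]
Then $V$ is a spherical $\Q$-manifold. Write $\partial\widehat W=\widehat M\sqcup\widehat P$ for the parts of $\widehat W$ over $M$ and $P$.

Since $\widehat W$ is a graph, its normal bundle in $W\times\G\times B$ is the restriction of $T\G\oplus TB$, where we omit pullbacks to $V$ from the notation. The normal space of $W\times\G\times B$ in $V$ at $(x,\nu(x),F(x))$ is the fiber of $\gamma$ at $\nu(x)$. Hence the normal bundle of $\widehat W$ in $V$ is isomorphic to the restriction of
\[
\xi:=\gamma\oplus T\G\oplus TB.
\]
By Subsection \ref{subsec:grass}, $\xi$ is isomorphic to a $\Q$-bundle on $V$. By Lemma \ref{lem:boundary}, $\widehat M\sqcup\widehat P$ is the zero set of a transverse section of $\xi\oplus\R$.

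\textsc{Step III.} \emph{$\widehat P$ is a $\Q$-manifold.} Let $q_1,\ldots,q_t\in\Q[x_1,\ldots,x_{n-1}]$ generate the ideal of $P\subset\R^{n-1}$. For $x\in P$, Step I shows that the vectors $\nabla q_i(x)$ span the normal space of $W$ in $\R^n$. Their projections
\[
v_i(x):=\nabla q_i(x)-r^{-1}\langle\nabla q_i(x),x\rangle x
\]
to $T_xS$ therefore span its normal space in $S$. So $\widehat P$ is the set of $(x,E,y)\in P\times\G\times B$ satisfying the rational polynomial equations
\[
Ev_i(x)=v_i(x)\quad(1\leq i\leq t),\qquad y=F|_P(x).
\]
Let $(u,H,w)$ be a vector tangent to $P\times\G\times B$ at a point of $\widehat P$ that satisfies the linearized equations. If $u=0$, then $w=0$ and $Hv_i(x)=0$ for all $i$. This means that $HE=0$, and \eqref{eq:tangent} gives $H=(HE)^T+HE=0$. The space of such vectors thus injects into $T_xP$, and Remark \ref{rem:crit} applies.

Lemma \ref{lem:approx} now moves $\widehat M$, by an arbitrarily small amount, onto a $\Q$-manifold in $V$. Composing with the diffeomorphism $M\to\widehat M$ gives $h$.
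\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Identify $M$ with $\psi(M)$, and let $\mathcal V$ be an open neighborhood of $\psi$. Theorem \ref{thm:model}, with $B$ a point, gives an embedding of $M$ onto a projectively $\Q$-closed $\Q$-manifold in $\R^N$ whose first $m$ components form an element of $\mathcal V$. If $N>m$, then $N\geq2d+2$, and Lemma \ref{lem:proj} with $c$ small enough gives an embedding in $\R^{N-1}$ with the same properties. We repeat this until $N=m$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:4}
The first two subsections provide the approximation of a resolution and the blowing down. The third combines them.

\subsection{Hypersurfaces in general position}
A map $E:Y\to\G_{k,1}$ defines the line bundle on $Y$ whose fiber at $y$ is the image of $E(y)$. Recall that a Nash submanifold of $\R^N$ is a Nash retract of a neighborhood \cite[Cor.8.9.5]{BCR}.

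\begin{lem}\label{lem:nash}
Let $Y\subset\R^N$ be a compact Nash manifold, and let $L_1,\ldots,L_\ell$ be the line bundles defined by Nash maps $E_j:Y\to\G_{k,1}$. Let $\sigma_j$ be transverse Nash sections of $L_j$ whose zero sets are in general position. If $\tau_j$ are Nash sections of $L_j$ sufficiently close to the $\sigma_j$, then some Nash diffeomorphism $\theta$ of $Y$ maps $\sigma_j^{-1}(0)$ onto $\tau_j^{-1}(0)$ for all $j$.
\end{lem}
\begin{proof}
Let $\rho$ be a Nash retraction onto $Y$. For $y\in Y$ and small $(v,\lambda)\in\R^N\times\R^\ell$, set
\[
\textstyle\Phi_\tau(y,v,\lambda):=\big(E_j(y)\,\tau_j(\rho(y+v))-(1+\lambda_j)\,\sigma_j(y)\big)_j\in\bigoplus_jL_{j,y}.
\]
We have $\Phi_\sigma(y,0,0)=0$, and the differential $A_y$ of $\Phi_\sigma(y,\cdot,\cdot)$ at $(0,0)$ is surjective. Indeed, by general position, $v$ can be chosen to give arbitrary values to the components with $\sigma_j(y)=0$. Each remaining component is then adjusted by $\lambda_j$. So the spaces $K_y:=(\ker A_y)^\perp$ form a Nash vector bundle, and each $A_y|_{K_y}$ is an isomorphism.

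By compactness and the implicit function theorem, there is $\epsilon\in(0,1)$ with the following property. For $\tau$ close to $\sigma$ and every $y\in Y$, the equation $\Phi_\tau(y,v,\lambda)=0$ has exactly one solution $(v(y),\lambda(y))\in K_y$ of norm less than $\epsilon$. This solution is smooth in $y$, and it tends to $0$ in the $\cinfty$ topology as $\tau\to\sigma$. Its graph is semialgebraic by uniqueness.

Hence $\theta(y):=\rho(y+v(y))$ is a Nash diffeomorphism close to the identity, and
\[
E_j(y)\,\tau_j(\theta(y))=(1+\lambda_j(y))\,\sigma_j(y).
\]
As $\theta(y)$ is close to $y$, the map $E_j(y)$ is injective on $L_{j,\theta(y)}$. Therefore $\tau_j(\theta(y))=0$ if and only if $\sigma_j(y)=0$.
\end{proof}

\begin{prop}\label{prop:divisors}
Let $Y$ be a compact nonsingular real algebraic set of dimension $d$, and let $H_1,\ldots,H_\ell$ be nonsingular algebraic hypersurfaces of $Y$ in general position. There is a Nash diffeomorphism from $Y$ onto a projectively $\Q$-closed $\Q$-manifold in $\R^{2d+1}$ that maps each $H_j$ onto a $\Q$-algebraic set.
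\end{prop}
\begin{proof}
Choose polynomial maps $g_j:Y\to\R^k$ whose components generate the ideal of $H_j$. Near a point of $H_j$, one component $u$ is a local coordinate defining $H_j$, and $g_j/u$ extends to a smooth map without zeros. So the line spanned by $g_j$ extends to a smooth map $f_j:Y\to\G_{k,1}$, and $g_j$ is a transverse section of the corresponding line bundle.

Apply Theorem \ref{thm:model} to $f:=(f_1,\ldots,f_\ell)$, with $Y\subset\R^m$ and $m\geq2d+1$. We may take the diffeomorphism $h:Y\to h(Y)$ to be Nash: approximate it by a polynomial map, and compose with a Nash retraction onto $h(Y)$. Identify $Y$ with $h(Y)\subset\R^N\times B$. The $g_j$ are now Nash maps, and the coordinate projections $E_j:Y\to\G_{k,1}$ are so close to the $f_j$ that $E_j(y)$ is injective on the line $f_j(y)$.

Thus $\sigma_j:=E_jg_j$ is a transverse Nash section of the line bundle defined by $E_j$, with zero set $H_j$. Let $\tau_j:=E_jp_j$, where $p_j$ is a rational polynomial map close to $g_j$. Lemma \ref{lem:nash} carries each $H_j$ onto the $\Q$-algebraic set $\tau_j^{-1}(0)$. Repeated use of Lemma \ref{lem:proj} lowers the ambient dimension to $2d+1$.
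\end{proof}

\subsection{Blowing down}
The next lemma is a variant of the blowing down of Akbulut and King \cite[Sect.II.6]{AK92}. It also sends one subset to infinity and makes the contracted points cusps. The idea of using cusps to obtain a $\Q$-determined set comes from \cite[Lem.4.7]{GS}.

\begin{lem}\label{lem:down}
Let $Y\subset\R^e$ be a non-empty projectively $\Q$-closed $\Q$-manifold of dimension $d\geq1$. Let $D_0,\ldots,D_s$ be disjoint, nowhere dense, possibly empty $\Q$-algebraic subsets of $Y$. Set $c_i:=(i,0,\ldots,0)\in\R^{e+2}$ and $C:=\{c_1,\ldots,c_s\}$. There is a proper Nash map $\beta:Y\setminus D_0\to\R^{e+2}$ such that:
\begin{itemize}
\item[$(\mathrm{i})$] $T:=\beta(Y\setminus D_0)\cup C$ is a $\Q$-determined $\Q$-algebraic set with $\Sing(T)=C$;
\item[$(\mathrm{ii})$] $\beta^{-1}(c_i)=D_i$ for $i\geq1$, and $\beta$ restricts to a Nash diffeomorphism from $Y\setminus\bigcup_{i=0}^sD_i$ onto $T\setminus C$.
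\end{itemize}
\end{lem}
\begin{proof}
Let $q_i\geq0$ be a rational polynomial with zero set $D_i$. For $i\geq1$, let $Q_i$ be the product of the $q_j^2$ with $1\leq j\leq s$ and $j\neq i$. Define $g=(g_1,g_2):Y\setminus D_0\to\R^2$ and $\omega:\R^2\to\R$ by
\[
g_1:=\frac{\sum_{i=1}^siQ_i}{\sum_{i=1}^sQ_i},\qquad g_2:=\frac{q_1\cdots q_s}{q_0},\qquad\omega(u):=u_2^2+\prod_{i=1}^s(u_1-i)^2,
\]
with $g_1:=0$ if $s=0$. The denominator of $g_1$ has no zeros, since the $D_i$ are disjoint. The zeros of $\omega$ are the points $(i,0)$ with $1\leq i\leq s$, and $g^{-1}(i,0)=D_i$. Set
\[
\beta(y):=\big(g(y),\ \omega(g(y))\,y\big).
\]
This map is proper, because $g_2\to\infty$ at $D_0$.

The graph $\Gamma:=\{(g(y),y):y\in Y\setminus D_0\}$ is a $\Q$-manifold by Remark \ref{rem:crit}. Indeed, it is defined in $\R^2\times Y$ by clearing denominators in $u=g(y)$, and the equation $u_2q_0=q_1\cdots q_s$ has no solution over $D_0$. Let $\Omega:=\{(u,z)\in\R^2\times\R^e:\omega(u)\neq0\}$. The diffeomorphism $(u,y)\mapsto(u,\omega(u)y)$ of $\Omega$ maps $\Gamma\cap\Omega$ onto $T\cap\Omega=T\setminus C$. This gives $(\mathrm{ii})$.

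Consider the two families of rational polynomials
\[
\omega(u)^{1+\deg p}\,p\big(u,z/\omega(u)\big)\qquad\text{and}\qquad R(\omega(u),z),
\]
where $p$ runs over $\II(\Gamma)\setminus\{0\}$ and $R$ over the rational forms vanishing on $Y\subset\PP^e(\R)$. All of them vanish on $T$. In $\Omega$, the first family defines $T\setminus C$ and has rank $e+2-d$ along it. Outside $\Omega$, the second family forces $z=0$, since $Y$ is projectively $\Q$-closed. Hence $T$ is $\Q$-algebraic of dimension $d$, and the points of $T\setminus C$ are $\Q$-nonsingular.

It remains to show that each $c_i$ is singular. By properness, the points of $T\setminus C$ near $c_i$ have the form $\beta(y)$ with $y$ near $D_i$. There $q_i=O(g_2)$ and $g_1-i=O(q_i^2)$, so $\omega(g)=O(g_2^2)$ and
\[
\beta(y)-c_i=g_2(y)\,(0,1,0,\ldots,0)+O\big(g_2(y)^2\big),\qquad g_2(y)>0.
\]
The tangent cone of $T$ at $c_i$ is therefore contained in a half-line. So $T$ is not a smooth submanifold of dimension $d\geq1$ near $c_i$.
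\end{proof}

\subsection{Proof of the theorem}
If $d=0$, then $(\mathrm{i})$ holds with $X'$ any subset of $\Q^3$ of the same cardinality as $X$. In the first two steps we assume that $d\geq1$, and we write $\Sing(X)=\{p_1,\ldots,p_s\}$.

\textsc{Step I.} \emph{Resolution.} Let $\overline X$ be the Zariski closure of $\Reg(X)$ in the scheme $\PP^n_\R$. It is reduced of pure dimension $d$. Let $A\subset\overline X$ be the union of its singular locus, its part at infinity, and those $p_i$ that lie on it. The set of real points of $\overline X\setminus A$ is $\Reg(X)$. By Hironaka's theorem (\cite{Hi}, see also \cite[Ch.3]{Ko}), there are a smooth projective $\R$-variety $\widetilde X$ and a birational morphism $\pi:\widetilde X\to\overline X$ such that $\pi$ is an isomorphism over $\overline X\setminus A$ and $\pi^{-1}(A)$ is a divisor with simple normal crossings.

We regard $Y:=\widetilde X(\R)$ as a compact nonsingular real algebraic set \cite[Thm.3.4.4]{BCR}. Let $H_1,\ldots,H_\ell$ be the non-empty real loci of the irreducible components of the divisor. They are nonsingular hypersurfaces of $Y$ in general position. Each is irreducible, because a non-empty real locus of a smooth irreducible variety is Zariski dense in it.

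Let $D_0\subset Y$ be the preimage of the hyperplane at infinity, and let $D_i:=Y\cap\pi^{-1}(p_i)$ for $i\geq1$. These sets are disjoint and Zariski closed, and their union is $\bigcup_jH_j$. So each is a union of some of the $H_j$. The map $\pi:Y\setminus D_0\to X$ is proper, and it restricts to a Nash diffeomorphism from $Y\setminus\bigcup_iD_i$ onto $\Reg(X)$.

\textsc{Step II.} \emph{Proof of $(\mathrm{i})$.} Proposition \ref{prop:divisors} identifies $Y$, by a Nash diffeomorphism, with a projectively $\Q$-closed $\Q$-manifold in $\R^{2d+1}$ in which all the $D_i$ are $\Q$-algebraic. Let $\beta$ and $T\subset\R^{2d+3}$ be given by Lemma \ref{lem:down}.

Extend $\pi$ and $\beta$ to $(Y\setminus D_0)\sqcup\{1,\ldots,s\}$ by $i\mapsto p_i$ and $i\mapsto c_i$ respectively. We obtain proper continuous semialgebraic surjections onto $X$ and $T$ with the same fibers. Both are quotient maps, so they induce a semialgebraic homeomorphism $\eta:X\to T$. On $\Reg(X)$ it equals $\beta\circ\pi^{-1}$, which is a Nash diffeomorphism onto $\Reg(T)$. The pair $(T,\eta)$ proves $(\mathrm{i})$.

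\textsc{Step III.} \emph{Proof of $(\mathrm{ii})$.} Let $d\geq0$ and let $(T,\eta)$ be as in $(\mathrm{i})$. We need uniform approximation on a given compact set $K\subset X$, and approximation of finitely many derivatives on a given compact set $K'\subset\Reg(X)$.

Choose a smooth map $\kappa:\R^n\to\R^n$ that is uniformly close to the identity, constant near each singular point of $X$, and equal to the identity near $K'$. The map $\kappa\circ\eta^{-1}:T\to\R^n$ is smooth on $\Reg(T)$ and constant near each point of $\Sing(T)$. Since $T$ is closed, this map extends smoothly to $\R^{2d+3}$. Approximate the extension by a rational polynomial map $G$, choose a small rational number $\delta>0$, and set
\[
\phi:=(G\circ\eta,\ \delta\eta,\ 0):X\to\R^n\times\R^{2d+3}\times\R^{m-n-2d-3}.
\]
Then $\phi$ is as close as required to $x\mapsto(x,0)$ on $K$ and on $K'$. Moreover, $\phi$ is the composition of $(0,\eta,0)$ with the automorphism $(x,z,w)\mapsto(x+G(z),\delta z,w)$ of $\R^m$. This automorphism and its inverse are rational polynomial maps, so they preserve $\Q$-algebraic sets, nonsingular points and $\Q$-nonsingular points. Hence $X':=\phi(X)$ and $\phi$ have all the required properties. \qed

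\end{document}
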